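\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}

\numberwithin{equation}{section}

\newtheorem{theorem}{\rm\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\rm\bf Proposition}
\newtheorem{corollary}[theorem]{\rm\bf Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\rm\bf Remark}

\begin{document}

\title[Flip Invariance by Linear Interpolation]{Flip Invariance of the
Universal Automorphic 1-Form by Linear Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Frenkel and Penner defined a 1-form on the decorated universal
Teichm\"uller space, with values in piecewise $sl_2$ vector fields, and
showed by explicit matrix computation that it is invariant under flips. We
give a short proof of their theorem which treats all framings and all
decorated tessellations at once. Up to a global $sl_2$ vector field, the
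contribution of a polygon to the form is twice the linear interpolation,
along its sides, of the velocities of its vertices. It therefore does not
depend on the diagonals. The same formula sums the defining series along any
deformation with continuous velocity and identifies the sum with a multiple
of the normalized Maurer-Cartan form.
\end{abstract}

\maketitle

\noindent {\tiny Keywords: universal Teichm\"uller space, Ptolemy group,
lambda lengths, wavelets, Maurer-Cartan form}

\section*{Introduction}

\noindent In Penner's model \cite{Puniv} of universal Teichm\"uller space,
a point is an ideal tessellation $\tau$ of the hyperbolic plane, taken up to
M\"obius transformations. Once a horocycle is chosen at each vertex, every
edge $e$ has a lambda length $\lambda_e$ as in \cite{Pdec}, and these numbers
serve as coordinates. Varying just one of them produces a piecewise $sl_2$
vector field $\vartheta_e$ on the circle, called a wavelet
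\cite{Puniv,MP,Philbert}. The mapping class group of the theory is the
Ptolemy group ${\rm PPSL}_2({\mathbb Z})$, which acts by finite sequences of
flips.

\medskip

\noindent Frenkel and Penner \cite{FP} combined these objects in the 1-form
$$\xi_{\mathcal F}=\sum_{e\in\tau}\bar\vartheta_e~d\log\lambda_e,$$
where the bar denotes normalization at a triple ${\mathcal F}$ of points of
the circle. Their program for universal automorphic functions starts from
the theorem \cite[Theorem 7.1]{FP} that $\xi_{\mathcal F}$ is invariant under
flips for every ${\mathcal F}$. Their proof, the only one known to us, takes
place at the Farey tessellation. It tabulates five normalized wavelets on
eight arcs before and after a flip and compares the two tables by means of
the Ptolemy relation. Four further positions of the framing are left to the
reader.

\medskip

\noindent The proof given here needs no tables, no cases and no Ptolemy
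relation. A decorated vertex is a vector $v\in{\mathbb R}^2$, and a
deformation gives it a velocity $\dot v$. Two vertices $u,v$ then determine
the linear map with $u\mapsto\dot u$ and $v\mapsto\dot v$. Using these maps
along the sides of a polygon $P$, we obtain a piecewise $sl_2$ vector field
$\mu_P$. Modulo global $sl_2$ fields, $\mu_P$ is additive when $P$ is cut
along a diagonal, and a comparison of two eigenvalues shows that a triangle
$T$ contributes $2\mu_T$ to the form. A quadrilateral $Q$ thus contributes
$2\mu_Q$, whichever diagonal is drawn.

\medskip

\noindent Section 1 contains the definitions, and Section 2 contains the
whole proof. Section 3 applies the same formula to the Maurer-Cartan
interpretation of $\xi_{\mathcal F}$, which was proposed in \cite{FP} and
suggested looking at velocities in the first place.

\medskip

\noindent Several other ingredients are borrowed. The description of
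horocycles by vectors and of lambda lengths by determinants is standard; see
\cite{FG}. Writing a form as a sum over triangles and comparing the two
triangulations of a quadrilateral follows the treatment of the
Weil-Petersson 2-form in \cite{PWP,Puniv}. Attaching an infinitesimal
M\"obius transformation to each tile is also a familiar device, used for
ideal polygons in \cite{Panda}, for instance. The convergence result of
Section 3 is of the same kind as the wavelet expansions of
\cite{MP,Philbert} and the expansions in shears and diamond shears of
\cite{S,SWW}. What we add is the interpolation formula for the contribution
of a polygon, and its use to prove flip invariance.

\bigskip

\section{Decorated tessellations and wavelets}

\bigskip

\noindent Identify the circle ${\mathbb S}^1$ at infinity of the hyperbolic
plane with ${\mathbb R}\cup\{\infty\}$, and let a nonzero column vector
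$v=(p,q)\in{\mathbb R}^2$ represent the point $p/q$. Write
$u\wedge v=\det(u,v)$. The pair $\pm v$ also specifies a horocycle in the
upper half-plane centered at $p/q$, namely the one of Euclidean diameter
$q^{-2}$, or of height $p^2$ if $q=0$. This correspondence is bijective and
${\rm SL}_2({\mathbb R})$-equivariant. The {\it lambda length} of two
horocycles with distinct centers at signed distance $\ell$ is
$\exp(\ell/2)$, and it is given by
$$\lambda_{uv}=|u\wedge v|.$$
Indeed, by equivariance we may take $u=(p,0)$ and $v=(0,q)$, and then
$\ell=\log(p^2q^2)$.

\medskip

\noindent A {\it tessellation} $\tau$ is a locally finite set of geodesics,
its {\it edges}, which cut the hyperbolic plane into ideal triangles. A
{\it decoration} is a choice of horocycle at each vertex. We pick one of the
two corresponding vectors and use it as the name of the vertex. The
{\it flip} on an edge $e$ replaces it by the other diagonal of the
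quadrilateral formed by the two triangles adjacent to $e$. It leaves all
vertices and horocycles in place.

\medskip

\noindent A {\it tangent vector} at a decorated tessellation assigns a
velocity $\dot v\in{\mathbb R}^2$ to each vertex $v$. For any two distinct
vertices, joined by an edge or not, we then have
\begin{equation}\label{dlog}
d\log\lambda_{uv}=\frac{\dot u\wedge v+u\wedge\dot v}{u\wedge v}.
\end{equation}
Every variation of the coordinates $\lambda_e$, for $e\in\tau$, arises in
this way. On a first edge $uv$, take $\dot v=0$ and $\dot u$ a suitable
multiple of $u$, and then attach triangles one at a time. When a triangle
with new vertex $w$ is attached along an edge $uv$, prescribing the
variations of $\lambda_{uw}$ and $\lambda_{vw}$ amounts to prescribing
$u\wedge\dot w$ and $v\wedge\dot w$, and exactly one $\dot w$ does this.

\medskip

\noindent We identify a vector field $W(s)\,\partial/\partial s$ on the
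circle with the function $q^2W(p/q)$ of $x=(p,q)\neq 0$, which is even and
homogeneous of degree two. Any real two-by-two matrix $M$ defines the vector
field
$$x\mapsto x\wedge Mx,$$
which we also denote by $M$. {\sl Scalar matrices define the zero field.}
The matrix
$\begin{psmallmatrix}\alpha&\beta\\ \gamma&-\alpha\end{psmallmatrix}\in sl_2$
defines $(\gamma s^2-2\alpha s-\beta)\,\partial/\partial s$, which is the
convention of \cite[\S4]{FP} written in the coordinate $s$. Thus $sl_2$ is
identified with the space of quadratic forms on ${\mathbb R}^2$, and these
fields are called {\it global}. We write $W_1\doteq W_2$ if $W_1-W_2$ is
global.

\medskip

\noindent By quadratic interpolation, there is exactly one global field with
given values at three distinct points of the circle. A {\it framing}
${\mathcal F}$ is any ordered triple of distinct points, not necessarily
vertices. The {\it normalization} $\bar W$ of a continuous field $W$ is
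obtained by subtracting the global field which agrees with $W$ on
${\mathcal F}$. Normalization is linear, and $W_1\doteq W_2$ implies
$\bar W_1=\bar W_2$ for every framing.

\medskip

\noindent The vertices of an ideal polygon $P$ divide the circle into arcs,
one for each side of $P$; we call this the {\it arc of that side}. For
independent vectors $u,v$, define $H_{uv}=-H_{vu}\in sl_2$ by
$$H_{uv}\,u=u,\qquad H_{uv}\,v=-v.$$
If $T$ is a triangle with vertices $u,v,w$, the {\it half-wavelet} of its
side $e=uv$ is
$$\vartheta_{e,T}=\begin{cases}
H_{uw},&\text{on the arc of } uw;\\
H_{vw},&\text{on the arc of } vw;\\
0,&\text{on the arc of } uv.
\end{cases}$$
It is continuous, since each piece vanishes at the ends of its arc. The
{\it wavelet} of an edge $e\in\tau$ with adjacent triangles $T_1,T_2$ is
$$\vartheta_e=\vartheta_{e,T_1}+\vartheta_{e,T_2}.$$

\begin{remark}
These are the wavelets of \cite{FP}. For the edge of the Farey tessellation
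$\tau_*$ joining $0$ to $\infty$, the pieces on the intervals
$(-\infty,-1)$, $(-1,0)$, $(0,1)$ and $(1,\infty)$ are respectively
$$\begin{pmatrix}1&2\\0&-1\end{pmatrix},\quad
\begin{pmatrix}-1&0\\2&1\end{pmatrix},\quad
\begin{pmatrix}-1&0\\-2&1\end{pmatrix},\quad
\begin{pmatrix}1&-2\\0&-1\end{pmatrix},$$
which is the mother wavelet of \cite[\S4]{FP}. Since
$H_{Au,Av}=AH_{uv}A^{-1}$, the other edges of $\tau_*$ carry its conjugates
under the modular group. (The tables in \cite[\S7]{FP} use the opposite
overall sign, which has no effect on invariance.) When the vertices are
rational, as they are for $\tau_*$ and its flips, the wavelets lie in the Lie
algebra $ppsl_2$ of piecewise $sl_2$ fields with finitely many rational
breakpoints.
\end{remark}

\bigskip

\section{The automorphic 1-form and flips}

\bigskip

\noindent For a decorated tessellation $\tau$ and a framing ${\mathcal F}$,
consider the series
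$$\xi_{\mathcal F}=\sum_{e\in\tau}\bar\vartheta_e~d\log\lambda_e.$$
Let $\tau'$ arise from $\tau$ by flipping $e$ to $f$ in a quadrilateral $Q$
with sides $a,b,c,d$, and let $\vartheta'_y$, for $y\in\tau'$, be the
wavelets of $\tau'$. A wavelet depends only on the two triangles adjacent to
its edge. The series for $\tau$ and $\tau'$ therefore agree term by term
except for five terms of each, and invariance is the following finite
identity. The one computed in \cite[Theorem 7.1]{FP} is the case where
$\tau=\tau_*$ and all its lambda lengths equal one.

\begin{theorem}\label{thm:flip}
The 1-form $\xi_{\mathcal F}$ is invariant under flips for every framing
${\mathcal F}$. That is, for every decorated tessellation $\tau$, every edge
$e\in\tau$ and every tangent vector,
$$\sum_{y\in\{a,b,c,d,e\}}\bar\vartheta_y~d\log\lambda_y
~=\sum_{y\in\{a,b,c,d,f\}}\bar\vartheta'_y~d\log\lambda_y.$$
\end{theorem}

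\noindent Fix the tangent vector. For distinct vertices $u,v$, let
$M_{uv}=M_{vu}$ be the matrix with
$$M_{uv}\,u=\dot u,\qquad M_{uv}\,v=\dot v.$$
For a polygon $P$ spanned by finitely many vertices, define the
{\it interpolating field} $\mu_P$ to be $M_{uv}$ on the arc of each side
$uv$. It is continuous, with value $v\wedge\dot v$ at each vertex $v$ of $P$.
The {\it contribution} of a triangle $T$ is the sum over its three sides
$$\xi_T=\sum_{y}\vartheta_{y,T}~d\log\lambda_y.$$

\begin{proposition}\label{prop:triangle}
For every triangle $T$, we have $\xi_T\doteq2\mu_T$.
\end{proposition}

\begin{proof}
Given $X\in sl_2$, replace every velocity $\dot v$ by $\dot v-Xv$. This
subtracts the global field $X$ from $\mu_T$. It does not change $\xi_T$, by
(\ref{dlog}) and the identity
$Xu\wedge v+u\wedge Xv=({\rm tr}\,X)\,u\wedge v=0$.

\medskip

\noindent Choose $X$ so that $v\wedge Xv=v\wedge\dot v$ at each of the three
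vertices of $T$. After the replacement, each of them satisfies
$\dot v=t_v\,v$ for some $t_v\in{\mathbb R}$, and so
$d\log\lambda_{uv}=t_u+t_v$. On the arc of a side $uv$ with opposite vertex
$w$, we find
$$\begin{aligned}
\xi_T&=H_{uv}~d\log\lambda_{uw}+H_{vu}~d\log\lambda_{vw}\\
&=(t_u-t_v)H_{uv}\\
&=2M_{uv}-(t_u+t_v)I,
\end{aligned}$$
where the last equality is seen by applying both matrices to $u$ and to $v$.
The scalar term defines the zero field, so $\xi_T=2\mu_T$ on all three arcs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flip}]
Let $e$ cut $Q$ into the triangles $T_1$ and $T_2$. On the arc of a side $y$
of $Q$, one of $\mu_{T_1},\mu_{T_2}$ equals $M_y$ and the other equals $M_e$.
Hence on the whole circle
\begin{equation}\label{cut}
\mu_{T_1}+\mu_{T_2}=\mu_Q+M_e\doteq\mu_Q.
\end{equation}
Let $T_y$ be the triangle outside $Q$ adjacent to its side $y$. Splitting
each wavelet into its halves and using Proposition \ref{prop:triangle} and
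(\ref{cut}), we get
$$\begin{aligned}
\sum_{y\in\{a,b,c,d,e\}}\vartheta_y~d\log\lambda_y
&=\xi_{T_1}+\xi_{T_2}+\sum_{y\in\{a,b,c,d\}}\vartheta_{y,T_y}~d\log\lambda_y\\
&\doteq2\mu_Q+\sum_{y\in\{a,b,c,d\}}\vartheta_{y,T_y}~d\log\lambda_y.
\end{aligned}$$
The last expression does not involve the diagonal of $Q$, so it is the same
for $\tau$ and $\tau'$. Normalizing with respect to ${\mathcal F}$ gives the
theorem.
\end{proof}

\noindent The form does not refer to a distinguished oriented edge, so
iterating the theorem with ${\mathcal F}$ fixed gives its invariance under
the Ptolemy group.

\begin{remark}
The unnormalized sums need not be equal. At $\tau_*$ with unit lambda
lengths, let $e$ join $0$ to $\infty$, let $a$ join $\infty$ to $-1$, and
vary $\log\lambda_a$ alone at unit speed. Then $d\log\lambda_f=\frac12$, and
the two sums differ by
$\vartheta'_a+\frac12\vartheta'_f-\vartheta_a=(s+1)\,\partial/\partial s$.
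This is a nonzero global field, which every normalization removes.
\end{remark}

\bigskip

\section{The Maurer-Cartan form}

\bigskip

\noindent The identity (\ref{cut}) holds, for the same reason, when any
polygon is cut in two along a diagonal. By induction on the number of
triangles, Proposition \ref{prop:triangle} therefore gives

\begin{corollary}\label{cor:polygon}
For every triangulation of a decorated ideal polygon $P$, we have
$\sum_{T\subseteq P}\bar\xi_T=2\bar\mu_P$.\hfill$\Box$
\end{corollary}

\noindent Let $P_1\subseteq P_2\subseteq\cdots$ be polygons, each a finite
union of triangles of $\tau$, which exhaust the hyperbolic plane. The
{\it sum by triangles} of $\xi_{\mathcal F}$ is the limit of
$\sum_{T\subseteq P_n}\bar\xi_T$. It is the ordinary sum if only finitely
many of the $d\log\lambda_e$, for $e\in\tau$, are nonzero.

\begin{theorem}\label{thm:sum}
Suppose there are a constant $K$ and a continuous vector field $V$ such that
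$|\dot v|\leq K|v|$ and $v\wedge\dot v=V(v)$ at every vertex of $\tau$. Then
the sum by triangles of $\xi_{\mathcal F}$ converges uniformly on the circle
to $2\bar V$.
\end{theorem}

\begin{proof}
Normalization is continuous in the uniform norm, so by Corollary
\ref{cor:polygon} it suffices to show that $\mu_{P_n}\to V$ uniformly on unit
vectors. Since the triangles cover the hyperbolic plane, their vertices are
dense in the circle, and the length of the longest arc of $P_n$ tends to
zero.

\medskip

\noindent Let $uv$ be a side of $P_n$. Multiplying a vertex and its velocity
by the same nonzero constant changes neither $M_{uv}$ nor the hypotheses. We
may thus take $u,v$ to be unit vectors, at a small angle $\epsilon$, such
that the arc of $uv$ is represented by the unit vectors $x=\alpha u+\beta v$
with $\alpha,\beta\geq0$. Then $1\leq\alpha+\beta\leq1/\cos(\epsilon/2)$, and
$$\begin{aligned}
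\mu_{P_n}(x)&=x\wedge(\alpha\dot u+\beta\dot v)\\
&=\alpha V(u)+\beta V(v)+\alpha\,(x-u)\wedge\dot u+\beta\,(x-v)\wedge\dot v.
\end{aligned}$$
The sum of the last two terms is at most $(\alpha+\beta)K\epsilon$ in
absolute value. The sum of the first two differs from $V(x)$ by an amount
which tends uniformly to zero with $\epsilon$, because $V$ is bounded and
uniformly continuous on unit vectors.
\end{proof}

\noindent Now let $g_t$ be a path of orientation-preserving homeomorphisms of
the circle whose derivative $\dot g$ at $t=0$ exists pointwise and is
continuous. Decorate the tessellations $g_t(\tau_*)$ in any way for which the
derivatives of $\log|v|$ at $t=0$ exist and are bounded over all vertices
$v$, for example by unit vectors.

\begin{corollary}\label{cor:MC}
On the tangent vector to such a path, the sum by triangles is
$$\xi_{\mathcal F}=-2\,\overline{\dot g\circ g_0^{-1}}.$$
It is independent of the decoration so chosen, and it is unchanged when $g_t$
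is replaced by $g_t\circ k$ for any orientation-preserving homeomorphism $k$.
\end{corollary}

\begin{proof}
For $v=(p,q)$ and $s=p/q$, we have $v\wedge\dot v=-q^2\dot s$, and similarly
in the coordinate $-1/s$ at $\infty$. Thus $v\wedge\dot v=V(v)$ for the
continuous field $V=-\dot g\circ g_0^{-1}$. The angular component of
$\dot v/|v|$ is bounded because $V$ is, and the radial component is bounded
by assumption, so Theorem \ref{thm:sum} applies. The field
$\dot g\circ g_0^{-1}$ is the same for $g_t$ and $g_t\circ k$.
\end{proof}

\begin{remark}
It is conjectured at the end of \cite[\S7]{FP} that $\xi_{\mathcal F}$ is
invariant under the group ${\rm PPSL}_2({\mathbb R})$ of all piecewise
M\"obius homeomorphisms. Corollary \ref{cor:MC} proves one precise version of
this, in which the group acts by right translation, velocities are
continuous, and the series is summed by triangles in the space of continuous
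vector fields. We make no claim about other orders of summation or about
discontinuous velocities. These restrictions do not apply to Theorem
\ref{thm:flip}.
\end{remark}

\end{document}
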